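\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\oo}{\omega}
\newcommand{\ddd}{\overrightarrow{\Delta}}
\newcommand{\tm}{\Lambda^1T^*M}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\textbf{Riesz transforms on complete manifolds with sub-critical negative Ricci curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Let $M$ be a complete non-compact Riemannian manifold, $\Delta$ its Laplace-Beltrami operator and $\ddd$ its Hodge-de Rham Laplacian on $1$-forms. Suppose that the negative part of the Ricci curvature is $\epsilon$-sub-critical, and put $p_1=2/(1-\sqrt{1-\epsilon})$. We prove that $d\Delta^{-1/2}$ is bounded on $L^p$ for $1<p<p_1+2$, that $d^*\ddd^{-1/2}$ is bounded in the dual range, and that $d\ddd^{-1/2}$ is bounded for $p_1'<p\le2$. Neither volume doubling nor a heat kernel bound is assumed, and the estimates are dimension-free. The first two results hold under a weaker form of sub-criticality, for which the exponent $p_1+2$ is optimal for every $\epsilon$. It also follows that sub-criticality with an unspecified constant guarantees the boundedness of $d\Delta^{-1/2}$ exactly for $1<p\le 4$.

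\section{Introduction and main results}

Throughout, $(M,g)$ is a connected, complete, non-compact Riemannian manifold of dimension $N\ge2$, with distance $\rho$ and measure $\mu$. We write $v(x,r)$ for the volume of the ball $B(x,r)$ and $p_t(x,y)$ for the heat kernel of $\Delta=d^*d$. Strichartz \cite{Str} asked for which $p$ the Riesz transform $d\Delta^{-1/2}$ is bounded from $L^p(M)$ to $L^p(\tm)$. Much of the work on this question assumes the doubling property and a Gaussian upper bound:
\begin{equation}\tag{D}\label{D}
v(x,\lambda r)\le C\lambda^Dv(x,r)\qquad(x\in M,\ r>0,\ \lambda\ge1),
\end{equation}
\begin{equation}\tag{G}\label{G}
p_t(x,y)\le\frac{C}{v(x,\sqrt t)}\,e^{-c\rho^2(x,y)/t}\qquad(x,y\in M,\ t>0).
\end{equation}

For $1<p\le2$, Coulhon and Duong \cite{CD99} proved boundedness under (\ref{D}) and (\ref{G}), and they conjectured in \cite{CD03} that no assumption is needed. This was recently confirmed by Chen, Jiang, Li and Li \cite{CJLL}, using an obstacle problem introduced in the Euclidean case by Ouyang, Spector and Stockdale \cite{OSS}.

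\medskip

For $p>2$, boundedness may fail even under (\ref{D}) and (\ref{G}) \cite{CD99}. It holds for all $p$ when the Ricci curvature is non-negative, by Bakry's theorem \cite{Bak}. Auscher, Coulhon, Duong and Hofmann \cite{ACDH} characterized it by gradient estimates for the semigroup, under two-sided Gaussian bounds. Chen, Duong, Li and Yan \cite{CDLY} obtained it for all $p$, on any complete manifold, from the domination $|de^{-t\Delta}f|^2\le Ce^{-t\Delta}|df|^2$.

\medskip

Other results allow negative curvature which decays at infinity in a suitable sense. We refer to Devyver \cite{Dev}, Chen, Magniez and Ouhabaz \cite{CMO}, Carron \cite{Car}, Coulhon, Devyver and Sikora \cite{CDS} and He \cite{He}. These theorems combine the decay with assumptions on the volume, the heat kernel or a Sobolev inequality.

\medskip

The work closest to ours is that of Magniez \cite{Mag}. Write the Bochner formula as $\ddd=H-R_-$ with $H=\nabla^*\nabla+R_+$, where $R_\pm$ are the positive and negative parts of the Ricci tensor. For $\epsilon\in[0,1)$, one calls $R_-$ $\epsilon$-sub-critical if
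\begin{equation}\tag{S-C}\label{SC}
(R_-\oo,\oo)\le\epsilon\,(H\oo,\oo),\qquad\oo\in\mathcal C_0^\infty(\tm).
\end{equation}
We set
\[
p_1=\frac2{1-\sqrt{1-\epsilon}}\in(2,\infty],
\]
and $p'$ denotes the conjugate of $p$. Under (\ref{D}), (\ref{G}) and (\ref{SC}), Theorem 1.1 of \cite{Mag} states that $d^*\ddd^{-1/2}$ and $d\ddd^{-1/2}$ are bounded on $L^p$ for $p_0'<p\le2$. Here $p_0=p_1D/(D-2)$ if $D>2$ and $p_0=\infty$ otherwise. Hence $d\Delta^{-1/2}$ is bounded for $1<p<p_0$. The same exponent $p_0$ appears in the later semigroup estimates of \cite{MO}. Square functions under (\ref{SC}) are studied by Cometx \cite{Com}.

\medskip

We remove (\ref{D}) and (\ref{G}) from this theorem. For $d\Delta^{-1/2}$ and $d^*\ddd^{-1/2}$ we also weaken (\ref{SC}) to
\begin{equation}\tag{W}\label{W}
(1-\epsilon)\,\big\|d|\oo|\big\|_2^2\le(\ddd\oo,\oo),\qquad\oo\in\mathcal C_0^\infty(\tm).
\end{equation}
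By Kato's inequality $|d|\oo||\le|\nabla\oo|$, condition (\ref{SC}) implies (\ref{W}) with the same $\epsilon$.

\begin{thm}\label{main1}
Assume (\ref{W}). Then $d\Delta^{-1/2}$ is bounded from $L^p(M)$ to $L^p(\tm)$ for all $p\in(1,p_1+2)$. Equivalently, $d^*\ddd^{-1/2}$ is bounded from $L^p(\tm)$ to $L^p(M)$ for all $p\in((p_1+2)',\infty)$. The bounds depend only on $p$ and $\epsilon$.
\end{thm}

\begin{thm}\label{main2}
Assume (\ref{SC}). Then $\nabla\ddd^{-1/2}$, and therefore $d\ddd^{-1/2}$, is bounded on $L^p$ for all $p\in(p_1',2]$. The bounds depend only on $p$ and $\epsilon$.
\end{thm}

The exponent in Theorem \ref{main1} cannot be increased, even if (\ref{D}) and (\ref{G}) are added to the hypotheses.

\begin{thm}\label{main3}
Let $0<\epsilon<1$ and $p_2=\frac2\epsilon\big(1+\sqrt{1-\epsilon^2}\big)$.
\begin{enumerate}
\item[(i)] For every $p>p_1+2$ there is a manifold satisfying (\ref{D}), (\ref{G}) and (\ref{W}) on which $d\Delta^{-1/2}$ is unbounded on $L^p$.
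\item[(ii)] For every $p>p_2+2$ there is such a manifold which also satisfies (\ref{SC}).
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $1<p<\infty$. The transform $d\Delta^{-1/2}$ is bounded on $L^p$ on every manifold satisfying (\ref{SC}) for some $\epsilon<1$ if and only if $p\le4$. The same is true within the class of manifolds satisfying (\ref{D}) and (\ref{G}).
\end{cor}

\begin{proof}
We have $p_1+2>4$ for every $\epsilon<1$, while $p_2+2\to4$ as $\epsilon\to1$. Apply Theorems \ref{main1} and \ref{main3}.
\end{proof}

The corresponding $\epsilon$-independent range in \cite{Mag} is $1<p<2D/(D-2)$, whose upper end tends to $2$ as $D\to\infty$. For fixed $\epsilon$ we have $p_1+2>p_0$ exactly when $D>p_1+2$. When (\ref{D}) and (\ref{G}) do hold, \cite{Mag} still gives the larger range for $d\ddd^{-1/2}$, and also for $d\Delta^{-1/2}$ if $D<p_1+2$.

\medskip

Three points are left open. We do not decide the endpoint $p=p_1+2$ under (\ref{W}); under (\ref{SC}) it is included, see Remark \ref{endpoint}. Under (\ref{SC}) with $\epsilon$ fixed, we only locate the optimal exponent in $[p_1+2,p_2+2]$, an interval of length less than $\sqrt{1-\epsilon}$. Finally, we make no claim of optimality for Theorem \ref{main2}.

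\medskip

As in Liskevich and Semenov \cite{LS} and in \cite{Mag}, the exponent $p_1$ comes from testing the form inequality with $|\oo|^{q/2-1}\oo$. The gain of $2$ is specific to exact forms. It comes from the integration by parts in the classical proof of the Gagliardo-Nirenberg inequality. To add up the scales without Calder\'on-Zygmund theory, we apply pathwise versions of Doob's maximal inequality, due to Burkholder \cite{Bur} and to Acciaio et al.\ \cite{ABPST}, to a dyadic decomposition in the spectral variable. For Theorem \ref{main2} we follow the scheme of \cite{OSS,CJLL}, and split a form into a part of controlled energy and a part carried by a small set. The obstacle problem used there relies on the sub-Markov property, which $e^{-t\ddd}$ lacks. We replace it by an explicit truncation of each dyadic piece.

\medskip

Section 2 sets up the dyadic decomposition, and Section 3 contains the weighted estimates for gradients. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections 4, 5 and 6 respectively.

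\section{Preliminaries}

Functions and forms are real. We write $\la\cdot,\cdot\ra$ for pointwise inner products, $(\cdot,\cdot)$ for those of $L^2$, and $\chi_E$ for the indicator function of $E$. We put $\kappa=1-\epsilon$, so that
\[
p_1'<p<p_1\iff|1-2/p|<\sqrt\kappa .
\]
In Sections 2 to 5, constants depend only on $\epsilon$ and on the exponents, unless stated otherwise.

\medskip

By completeness there are $\phi_i\in\mathcal C_0^\infty(M)$ with $0\le\phi_i\le1$, $\phi_i\to1$ pointwise and $\|d\phi_i\|_\infty\to0$. This has two standard consequences. First,
\begin{equation}\label{stokes}
\int_Md^*X\,d\mu=0\quad\text{for every locally Lipschitz $1$-form $X$ with }X,\ d^*X\in L^1 .
\end{equation}
Second, $\mathcal C_0^\infty(\tm)$ is a core for the closed form
\[
\fa(\oo,\eta)=(d\oo,d\eta)+(d^*\oo,d^*\eta),\qquad\mathcal D(\fa)=\{\oo\in L^2:\ d\oo,\ d^*\oo\in L^2\},
\]
whose operator is $\ddd$. We write $\fa(\oo)=\fa(\oo,\oo)$. If (\ref{W}) holds, then by density and weak lower semicontinuity
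\begin{equation}\label{Wext}
|\oo|\in W^{1,2}(M)\quad\text{and}\quad\kappa\big\|d|\oo|\big\|_2^2\le\fa(\oo)\qquad\text{for all }\oo\in\mathcal D(\fa).
\end{equation}

Let $L$ be $\Delta$ or $\ddd$, and let $\mathcal T$ be a first order operator with $\|\mathcal Tu\|_2\le C\|L^{1/2}u\|_2$ on $\mathcal D(L^{1/2})$. Then $\mathcal TL^{-1/2}$ is the bounded operator on $L^2$ which maps $L^{1/2}u$ to $\mathcal Tu$ and vanishes on $\ker L$. The operators $d\Delta^{-1/2}$ and $d^*\ddd^{-1/2}$ are adjoint to each other.

\medskip

Our decomposition is built on the functions
\[
\Phi(z)=\prod_{j\ge0}(1+4^{-j}z)^{-1},\qquad\Psi(z)=z\Phi(z)=\Phi(z/4)-\Phi(z).
\]
They decay faster than any power on $[0,\infty)$, and $|\Psi(z)|\le4\min(|z|,|z|^{-1})$ for $\operatorname{Re}z>0$. Given $T\in[1,4]$ and $f\in L^2$, we set, for $k\in\mathbb Z$ and $J\in\mathbb N$,
\[
t_k=4^{-k}T,\qquad\xi_k=\Phi(t_kL)f,\qquad f_k=\Psi(t_kL)f,\qquad Q_{J,T}f=\sum_{|k|\le J}\sqrt{t_k}\,f_k .
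\]
The $\xi_k$ and $f_k$ lie in the domain of every power of $L$, so they are smooth. Moreover $\xi_k\to f$ in $L^2$ as $k\to+\infty$, and
\begin{equation}\label{rec}
f_k=\xi_{k+1}-\xi_k=t_kL\xi_k,\qquad t_kLf_k=4f_{k+1}-f_k .
\end{equation}

\begin{lem}\label{reduction}
The operators $\mathcal TQ_{J,T}$ are bounded on $L^2$ uniformly in $J$ and $T$. For $f\in L^2$ and $1<p<\infty$,
\[
\|\mathcal TL^{-1/2}f\|_p\le C\sup_{J,T}\|\mathcal TQ_{J,T}f\|_p .
\]
\end{lem}

\begin{proof}
The function $\sum_k\sqrt{t_kz}\,\Psi(t_kz)$ is bounded on $[0,\infty)$ uniformly in $T$, which gives the first claim. By the spectral theorem,
\[
\int_1^4L^{1/2}Q_{J,T}f\,\frac{dT}T=\int_{4^{-J}}^{4^{J+1}}(tL)^{1/2}\Psi(tL)f\,\frac{dt}t\longrightarrow cPf\quad\text{in }L^2 .
\]
Here $c=\int_0^\infty t^{-1/2}\Psi(t)\,dt>0$ and $P$ is the projection onto $(\ker L)^\perp$. Apply $\mathcal TL^{-1/2}$, then use Minkowski's inequality and Fatou's lemma.
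\end{proof}

We need Cowling's multiplier theorem \cite{Cow}: if $F$ is bounded and holomorphic on $\operatorname{Re}z>0$ and $1<r<\infty$, then $\|F(\Delta)\|_{r-r}\le C_r\|F\|_\infty$. The constant is the same for all symmetric sub-Markovian semigroups. Take $F(z)=\sum_k\pm\Psi(t_kz)$ and use Khintchine's inequality. For $L=\Delta$ this gives
\begin{equation}\label{square}
\|Sf\|_r\le C_r\|f\|_r,\qquad\text{where }Sf=\Big(\sum_k|f_k|^2\Big)^{1/2}.
\end{equation}

\section{Weighted estimates for gradients}

In this section and the next we assume (\ref{W}). It is used only through the following lemma.

\begin{lem}\label{weighted}
Let $2<q<p_1$ and $u\in\mathcal C^\infty(M)\cap\mathcal D(\Delta)$. Put $w=|du|$ and $w_K=\min(w,K)$ for $0<K\le\infty$. Then
\[
\|w_K^{q/2-1}dw\|_2\le C\|w_K^{q/2-1}\Delta u\|_2 .
\]
\end{lem}

\begin{proof}
By monotone convergence we may assume $K<\infty$. Since $du\in\mathcal D(\fa)$, the locally Lipschitz function $w$ belongs to $W^{1,2}(M)$. For $0<\delta<K$ let $h=\max(w_K,\delta)^{q/2-1}$. At almost every point, either $dh=0$ or $w\,dh=(\frac q2-1)h\,dw$. Hence
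\begin{equation}\label{chain}
h|dw|\le|d(hw)|\le\tfrac q2\,h|dw|,\qquad w|dh|\le\big(1-\tfrac2q\big)|d(hw)| .
\end{equation}
We have $d(h\,du)=dh\wedge du$ and $d^*(h\,du)=h\Delta u-\la dh,du\ra$, while
\[
|dh\wedge du|^2+\la dh,du\ra^2=w^2|dh|^2 .
\]
Thus $h\,du\in\mathcal D(\fa)$. By (\ref{Wext}), the triangle inequality and (\ref{chain}),
\begin{align*}
\sqrt\kappa\,\|d(hw)\|_2\le\fa(h\,du)^{1/2}&\le\|w\,dh\|_2+\|h\Delta u\|_2\\
&\le\big(1-\tfrac2q\big)\|d(hw)\|_2+\|h\Delta u\|_2 .
\end{align*}
Since $1-2/q<\sqrt\kappa$, we obtain $\|h\,dw\|_2\le C\|h\Delta u\|_2$. Now let $\delta\to0$.
\end{proof}

Fix $p$ with $2<p<p_1+2$. We can choose $q$ with $\max(2,p-2)<q<\min(p,p_1)$. Define $r$ and $s$ by
\begin{equation}\label{exponents}
\frac1r=\frac{q+2-p}{2p},\qquad\frac1s=\frac{p+2-q}{2p}.
\end{equation}
Then $2<s<p<r<\infty$ and $1/r+1/s=2/p$. The finiteness of $r$ is what requires $p<q+2$. For functions $m\ge0$ and $F$, H\"older's inequality gives
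\begin{equation}\label{holder}
\|m^{p-1-q/2}F\|_2\le\|m\|_p^{p-1-q/2}\|F\|_r,\qquad\|m^{q/2-1}F\|_2\le\|m\|_p^{q/2-1}\|F\|_s .
\end{equation}
The two powers of $m$ are positive and add up to $p-2$.

\begin{prop}\label{GN}
Let $u\in\mathcal C^\infty(M)\cap\mathcal D(\Delta)$ with $u$ and $\Delta u$ bounded. Then $du\in L^p$ and $\|du\|_p^2\le C\|u\|_r\|\Delta u\|_s$.
\end{prop}

\begin{proof}
For $K<\infty$ we have $w_K\in L^p$. The form $X=w_K^{p-2}du$ is locally Lipschitz and lies in $L^2$, and $|d^*X|\le Cw_K^{p-2}(|\Delta u|+|dw|)\in L^2$. By Lemma \ref{weighted} and (\ref{holder}),
\begin{align*}
\|w_K\|_p^p\le(du,X)=(u,d^*X)&\le C\|w_K^{p-1-q/2}u\|_2\,\|w_K^{q/2-1}\Delta u\|_2\\
&\le C\|w_K\|_p^{p-2}\|u\|_r\|\Delta u\|_s .
\end{align*}
Divide by $\|w_K\|_p^{p-2}$ and let $K\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main1}}

We begin with a deterministic form of Doob's inequality, in the spirit of \cite{Bur,ABPST}.

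\begin{lem}\label{doob}
Let $p>2$. There are $C_1,C_2>0$, depending only on $p$, with the following property. If $x_0=0,x_1,\dots,x_n$ are vectors in a Euclidean space and $m_k=\max_{j\le k}|x_j|$, then
\[
m_n^p\le\sum_{k=1}^n\big\la C_1|x_k|^{p-2}x_k-C_2m_{k-1}^{p-2}x_{k-1},\,x_k-x_{k-1}\big\ra .
\]
\end{lem}

\begin{proof}
Summation by parts gives
\[
m_n^{p-2}|x_n|^2=\sum_k(m_k^{p-2}-m_{k-1}^{p-2})|x_k|^2+\sum_km_{k-1}^{p-2}(|x_k|^2-|x_{k-1}|^2).
\]
Whenever $m_k>m_{k-1}$ we have $|x_k|=m_k$. So the $k$-th term of the first sum is at least $\frac{p-2}p(m_k^p-m_{k-1}^p)$. Also $|x_k|^2-|x_{k-1}|^2\ge2\la x_{k-1},x_k-x_{k-1}\ra$. Therefore
\[
\tfrac{p-2}p\,m_n^p\le m_n^{p-2}|x_n|^2-2\sum_km_{k-1}^{p-2}\la x_{k-1},x_k-x_{k-1}\ra .
\]
By Young's inequality, $m_n^{p-2}|x_n|^2\le\frac{p-2}{2p}m_n^p+C|x_n|^p$. By convexity, $|x_n|^p\le p\sum_k|x_k|^{p-2}\la x_k,x_k-x_{k-1}\ra$. The lemma follows.
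\end{proof}

\begin{prop}\label{restricted}
Let $2<p<p_1+2$, and let $r,s$ be as in (\ref{exponents}). For all $f\in L^2(M)\cap L^\infty(M)$,
\[
\|d\Delta^{-1/2}f\|_p^2\le C\|f\|_r\|f\|_s .
\]
\end{prop}

\begin{proof}
We use the decomposition of Section 2 with $L=\Delta$, and fix $J$ and $T$. All indices run from $-J$ to $J$. Set
\[
u_k=\sum_{j\le k}\sqrt{t_j}\,f_j,\qquad w_k=|du_k|,\qquad m_k=\max_{j\le k}w_j,\qquad m=m_J,
\]
with $u_{-J-1}=m_{-J-1}=0$. The operator $\Phi(t\Delta)$ is a product of sub-Markovian resolvents. So (\ref{rec}) shows that $u_k$ and $\Delta u_k$ are bounded, and Proposition \ref{GN} gives $m\in L^p$.

Applying Lemma \ref{doob} at each point to the sequence $(du_k)$, we get
\begin{equation}\label{pointwise}
m^p\le\sum_k\sqrt{t_k}\,\la X_k,df_k\ra,\qquad X_k=C_1w_k^{p-2}du_k-C_2m_{k-1}^{p-2}du_{k-1}.
\end{equation}
The form $X_k$ is a locally Lipschitz function of $(du_j)_{j\le k}$, and $|X_k|\le Cm^{p-1}\in L^{p'}$. At almost every point there is $j\le k-1$ such that $m_{k-1}=w_j$ and $dm_{k-1}=dw_j$. Consequently
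\[
|d^*X_k|\le C\sum_{j\le k}\big(m^{p-2}|\Delta u_j|+w_j^{p-2}|dw_j|\big)\le Cm^{p-1-q/2}\sum_{j\le k}B_j,
\]
where $B_j=m^{q/2-1}|\Delta u_j|+w_j^{q/2-1}|dw_j|$.

By Lemma \ref{weighted}, $\|B_j\|_2\le C\|m^{q/2-1}\Delta u_j\|_2$. By (\ref{rec}),
\[
\sqrt{t_j}\,\Delta u_j=\sum_{i\le j}2^{i-j}(4f_{i+1}-f_i),
\]
so that $\sum_jt_j|\Delta u_j|^2\le C(Sf)^2$ pointwise. Hence
\begin{equation}\label{Bsum}
\sum_jt_j\|B_j\|_2^2\le C\|m^{q/2-1}Sf\|_2^2 ,
\end{equation}
and this is finite by (\ref{holder}) and (\ref{square}).

These bounds show that $f_kX_k$, $\la X_k,df_k\ra$ and $f_k\,d^*X_k$ are integrable. We may therefore integrate (\ref{pointwise}) by parts, using (\ref{stokes}). Since $\sqrt{t_k}=2^{j-k}\sqrt{t_j}$, the Cauchy-Schwarz inequality, (\ref{Bsum}) and (\ref{holder}) yield
\begin{align*}
\|m\|_p^p\le\sum_k\sqrt{t_k}\int_Mf_k\,d^*X_k\,d\mu
&\le C\sum_{j\le k}2^{j-k}\,\|m^{p-1-q/2}f_k\|_2\,\sqrt{t_j}\,\|B_j\|_2\\
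&\le C\|m^{p-1-q/2}Sf\|_2\,\|m^{q/2-1}Sf\|_2\\
&\le C\|m\|_p^{p-2}\,\|Sf\|_r\,\|Sf\|_s .
\end{align*}
As $|dQ_{J,T}f|=w_J\le m$, we conclude with (\ref{square}) and Lemma \ref{reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\mu(E)<\infty$ and $|f|\le\chi_E$. Since $1/r+1/s=2/p$, Proposition \ref{restricted} gives $\|d\Delta^{-1/2}f\|_p\le C\mu(E)^{1/p}$ for every $p\in(2,p_1+2)$. A sublinear operator of restricted weak type at two exponents is of strong type between them \cite[Chapter V]{SW}. So $d\Delta^{-1/2}$ is bounded on $L^p$ for all $p$ in this open interval.

For $1<p\le2$ it is bounded on every complete non-compact manifold, with a constant depending only on $p$. This is \cite[Corollary 1.2]{CJLL}; see also Remark \ref{scalar} below. The statement about $d^*\ddd^{-1/2}$ follows by duality.
\end{proof}

\begin{rem}\label{endpoint}
Under (\ref{SC}) with $\epsilon>0$, Theorem \ref{main1} also holds for $p=p_1+2$, with a bound depending on $N$. Indeed, in an orthonormal frame whose first vector is dual to $du/w$, the entries $u_{ij}$ of the Hessian satisfy
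\[
|\nabla du|^2-|dw|^2\ge\sum_{j>1}u_{1j}^2+\frac{(u_{11}+\Delta u)^2}{N-1}\ge\frac{|dw|^2}N-|\Delta u|^2 .
\]
In the proof of Lemma \ref{weighted} we have $|\nabla(h\,du)|^2=|d(hw)|^2+h^2(|\nabla du|^2-|dw|^2)$. So (\ref{SC}) and (\ref{chain}) give
\[
\kappa\Big(1+\frac4{Nq^2}\Big)\|d(hw)\|_2^2\le\fa(h\,du)+\|h\Delta u\|_2^2 .
\]
The lemma thus holds for $q$ slightly larger than $p_1$, and the rest of the proof is unchanged.
\end{rem}

\section{Proof of Theorem \ref{main2}}

In this section we assume (\ref{SC}) and fix $p\in(p_1',2)$. Define the pointwise seminorm
\[
\Gamma(\oo)=\big(|\nabla\oo|^2+\la(R_++R_-)\oo,\oo\ra\big)^{1/2}.
\]
By (\ref{SC}) and density, for $\oo,\eta\in\mathcal D(\fa)$,
\[
\|\Gamma(\oo)\|_2^2\le\frac2\kappa\,\fa(\oo),\qquad
\fa(\oo,\eta)=\int_M\big(\la\nabla\oo,\nabla\eta\ra+\la(R_+-R_-)\oo,\eta\ra\big)d\mu .
\]
In particular $|\fa(\oo,\eta)|\le\int_M\Gamma(\oo)\Gamma(\eta)\,d\mu$. For a function $h\ge0$, the quantities $\Gamma(h\oo)$ and $h\Gamma(\oo)$ differ by at most $|dh||\oo|$.

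The next lemma is a regularized version of the computation in \cite[Proposition 3.3]{Mag}. We write $|\xi|_\delta=(\delta^2+|\xi|^2)^{1/2}$ for $\delta>0$.

\begin{lem}\label{accretive}
For every smooth $\xi\in\mathcal D(\ddd)$,
\[
\int_M|\xi|_\delta^{p-2}\,\Gamma(\xi)^2\,d\mu\le C\big(\ddd\xi,|\xi|_\delta^{p-2}\xi\big).
\]
\end{lem}

\begin{proof}
Let $h=|\xi|_\delta^{p/2-1}$. There is a function $b$ with $0\le b\le1-p/2$ such that $|\xi|\,dh=-bh\,d|\xi|$ and $d(h|\xi|)=(1-b)h\,d|\xi|$. Hence $h\xi$ and $h^2\xi$ belong to $\mathcal D(\fa)$, and by (\ref{Wext})
\[
\big\||\xi|\,dh\big\|_2^2\le\big(\tfrac2p-1\big)^2\big\|d(h|\xi|)\big\|_2^2\le\big(\tfrac2p-1\big)^2\kappa^{-1}\fa(h\xi).
\]
The last constant is less than $1$. Therefore
\[
(\ddd\xi,h^2\xi)=\fa(h\xi)-\big\||\xi|\,dh\big\|_2^2\ge c\,\fa(h\xi).
\]
It remains to use $h\Gamma(\xi)\le\Gamma(h\xi)+|\xi||dh|$.
\end{proof}

We now take $\oo\in L^2\cap L^p$ and use the decomposition of Section 2 with $L=\ddd$ and $f=\oo$, writing $\oo_k$ for $f_k$. With the convention $\infty\cdot0=0$, set
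\[
I=\sum_{k\in\mathbb Z}\int_M\Big(t_k|\xi_k|^{p-2}\Gamma(\xi_k)^2+(|\xi_k|+|\oo_k|)^{p-2}|\oo_k|^2\Big)d\mu .
\]
Note that $\Gamma(\xi_k)=0$ almost everywhere on $\{\xi_k=0\}$.

\begin{lem}\label{dissipation}
We have $I\le C\|\oo\|_p^p$, and $\|\xi_k\|_p\le\|\oo\|_p$ for all $k$.
\end{lem}

\begin{proof}
The function $G(\xi)=|\xi|_\delta^p-\delta^p$ satisfies $0\le G(\xi)\le|\xi|^p$, and its Hessian is at least $p(p-1)|\xi|_\delta^{p-2}$. By Taylor's formula,
\[
G(\xi_{k+1})-G(\xi_k)\ge p|\xi_k|_\delta^{p-2}\la\xi_k,\oo_k\ra+c\,(\delta+|\xi_k|+|\oo_k|)^{p-2}|\oo_k|^2 .
\]
Integrate this, and apply Lemma \ref{accretive} to the first term on the right, recalling that $\oo_k=t_k\ddd\xi_k$. We find that $\int G(\xi_k)\,d\mu$ is non-decreasing in $k$. It tends to $\int G(\oo)\,d\mu\le\|\oo\|_p^p$, because $\xi_k\to\oo$ in $L^2$ and $|G(x)-G(y)|\le C_\delta(|x|+|y|)|x-y|$. Summing over $k$ and letting $\delta\to0$ gives both claims.
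\end{proof}

\begin{lem}\label{maximal}
The function $\xi^*=\max_{-J\le k\le J+1}|\xi_k|$ satisfies $\|\xi^*\|_p\le C\|\oo\|_p$.
\end{lem}

\begin{proof}
For $m>0$ and $|x|\le m$, put $U(x,m)=m^{p-2}|x|^2+\frac{2-p}pm^p$. Let $x'=x+y$ and $m'=\max(m,|x'|)$. We claim that
\begin{equation}\label{Ustep}
U(x',m')\le U(x,m)+2m^{p-2}\la x,y\ra+C(|x|+|y|)^{p-2}|y|^2 .
\end{equation}
We always have $U(x',m')\le m^{p-2}|x'|^2+\frac{2-p}pm^p$. This is an equality if $|x'|\le m$, and is Young's inequality otherwise. It gives (\ref{Ustep}) with last term $m^{p-2}|y|^2$, which is enough when $|x'|\le2m$, since then $|x|+|y|\le4m$. If $|x'|>2m$, then $|y|$ and $|x|+|y|$ are comparable to $|x'|$. In that case $U(x',m')$ and $m^{p-2}|\la x,y\ra|$ are at most $C|x'|^p$, and (\ref{Ustep}) holds again.

Let $\delta>0$ and $m_k=\max(\delta,|\xi_{-J}|,\dots,|\xi_k|)$. Summing (\ref{Ustep}) along the sequence $(\xi_k,m_k)$ and integrating, we obtain
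\[
\frac{2-p}p\int_M(m_{J+1}^p-\delta^p)\,d\mu\le\frac2p\|\xi_{-J}\|_p^p+2\sum_{|k|\le J}t_k\,\fa(m_k^{p-2}\xi_k,\xi_k)+CI .
\]
At almost every point, either $dm_k=0$, or $m_k=|\xi_j|$ and $dm_k=d|\xi_j|$ for some $j\le k$. Hence
\[
|\fa(m_k^{p-2}\xi_k,\xi_k)|\le C\int_Mm_k^{p-2}\big(\Gamma(\xi_k)^2+|dm_k|^2\big)d\mu\le C\sum_{j\le k}\int_M|\xi_j|^{p-2}\Gamma(\xi_j)^2d\mu .
\]
Since $\sum_{k\ge j}t_k=\frac43t_j$, the middle term above is at most $CI$. Use Lemma \ref{dissipation} and let $\delta\to0$.
\end{proof}

We fix a smooth function $\varphi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[4,\infty)$.

\begin{prop}\label{truncation}
For each $\lambda>0$ there is a smooth $\eta\in\mathcal D(\fa)$ such that $\eta=Q_{J,T}\,\oo$ on the open set $\{\xi^*<\lambda\}$ and $\fa(\eta)\le C\lambda^{2-p}\|\oo\|_p^p$.
\end{prop}

\begin{proof}
For $|k|\le J$ set
\[
h_k=\varphi\big(\lambda^{-2}(|\xi_k|^2+|\xi_{k+1}|^2)\big),\qquad\eta_k=h_k\oo_k,\qquad\eta=\sum_{|k|\le J}\sqrt{t_k}\,\eta_k .
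\]
All the $h_k$ equal $1$ on $\{\xi^*<\lambda\}$. The function $h_k$ is supported in the set $E_k=\{|\xi_k|\le2\lambda,\ |\xi_{k+1}|\le2\lambda\}$, on which $|\oo_k|\le4\lambda$. Recall the Bochner identity
\[
\tfrac12\Delta|\xi|^2=\la\ddd\xi,\xi\ra-|\nabla\xi|^2-\la(R_+-R_-)\xi,\xi\ra .
\]
Together with (\ref{rec}), it gives on $E_k$
\[
|dh_k|\le\frac C\lambda\sum_{j=k}^{k+1}\Gamma(\xi_j),\qquad t_k|\Delta h_k|\le\frac C{\lambda^2}\sum_{j=k}^{k+1}\big(\lambda|\oo_j|+t_j\Gamma(\xi_j)^2\big).
\]
In particular $\eta_k\in\mathcal D(\fa)$. Since $\ddd\eta_k=h_k\ddd\oo_k-2\nabla_{\operatorname{grad}h_k}\oo_k+(\Delta h_k)\oo_k$, another use of (\ref{rec}) yields
\begin{equation}\label{Leta}
t_k|\ddd\eta_k|\le C\chi_{E_k}\sum_{j=k}^{k+1}\big(|\oo_j|+\lambda^{-1}t_j\Gamma(\xi_j)^2\big).
\end{equation}

We expand $\fa(\eta)$ so that, in each cross term, the Laplacian falls on the coarser scale:
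\[
\fa(\eta)=\sum_kt_k\,\fa(\eta_k,\zeta_k),\qquad\zeta_k=\eta_k+2\sum_{k<j\le J}2^{k-j}\eta_j .
\]
We have $|\zeta_k|\le12\lambda$ and
\[
\sum_k\|\zeta_k\|_2^2\le9\sum_k\|\eta_k\|_2^2\le C\lambda^{2-p}I .
\]
On $E_k$, for $j=k$ and $j=k+1$,
\begin{align*}
\lambda^{-1}t_j\Gamma(\xi_j)^2|\zeta_k|&\le C\lambda^{2-p}\,t_j|\xi_j|^{p-2}\Gamma(\xi_j)^2,\\
|\oo_j||\zeta_k|&\le|\zeta_k|^2+C\lambda^{2-p}(|\xi_j|+|\oo_j|)^{p-2}|\oo_j|^2 .
\end{align*}
For the second inequality, use $|\oo_j||\zeta_k|\le|\zeta_k|^2+|\oo_j|^2$ where $|\oo_j|\le\lambda$, and $|\oo_j||\zeta_k|\le12\lambda^{2-p}|\oo_j|^p$ elsewhere. With (\ref{Leta}), this gives
\[
\sum_kt_k\int_M|\ddd\eta_k||\zeta_k|\,d\mu\le C\lambda^{2-p}I .
\]
Finally $\fa(\eta_k,\zeta_k)=\lim_i\fa(\eta_k,\phi_i\zeta_k)=\int_M\la\ddd\eta_k,\zeta_k\ra\,d\mu$ by dominated convergence. Lemma \ref{dissipation} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
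By Lemma \ref{maximal} and Proposition \ref{truncation},
\[
\mu\{|\nabla Q_{J,T}\,\oo|>\lambda\}\le\mu\{\xi^*\ge\lambda\}+\lambda^{-2}\|\nabla\eta\|_2^2\le C\lambda^{-p}\|\oo\|_p^p .
\]
So $\nabla Q_{J,T}$ is of weak type $(p,p)$ for every $p\in(p_1',2)$, uniformly in $J$ and $T$. It is also uniformly bounded on $L^2$. The Marcinkiewicz theorem and Lemma \ref{reduction} give the result for $\nabla\ddd^{-1/2}$. The result for $d\ddd^{-1/2}$ follows from $|d\oo|\le2|\nabla\oo|$.
\end{proof}

\begin{rem}\label{scalar}
The arguments of this section apply verbatim to $L=\Delta$ on functions, with $R_\pm=0$ and $\kappa=1$. They give another proof of the $L^p$ bounds of \cite{CJLL} for $1<p<2$, though not of the weak type $(1,1)$ estimate.
\end{rem}

\section{Optimality and proof of Theorem \ref{main3}}

The obstruction is a slowly growing harmonic function, as for conical manifolds \cite{Li,GH}. The work lies in obtaining (\ref{W}) or (\ref{SC}) with the prescribed constant.

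Let $\sigma=1$ in case (i) and $\sigma=\epsilon$ in case (ii). By the Bochner formula, the condition to be arranged is in both cases
\begin{equation}\label{goal}
\int_M\Big(\sigma|\nabla\oo|^2-(\sigma-\epsilon)\big|d|\oo|\big|^2+\la(\sigma R_+-R_-)\oo,\oo\ra\Big)d\mu\ge0
\end{equation}
for all $\oo\in\mathcal C_0^\infty(\tm)$. Let $q_\sigma=\frac2\epsilon(1+\sqrt{1-\sigma\epsilon})$ be the larger root of $\frac\epsilon4x^2-x+\sigma$. It equals $p_1$ in case (i) and $p_2$ in case (ii). Given $p>q_\sigma+2$, we fix $q$ with $q_\sigma<q<p-2$.

Since $q>2/\epsilon$, we have $q(1+\sigma)>4\sigma^2/\epsilon$ in both cases. We can therefore choose an integer $n\ge2q$ so large that $\beta=q/n$ satisfies
\begin{equation}\label{beta}
q\big(1+\sigma(1-\beta)\big)\ge4\sigma^2/\epsilon .
\end{equation}
Next, for $\gamma\in[0,1]$, put
\[
P(\gamma)=\tfrac\epsilon4(q-1+\gamma)^2-\gamma(q-1+\gamma)+\sigma\gamma^2 .
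\]
Clearly $P(0)>0$. For $\gamma>0$ we have $P(\gamma)=\gamma^2(\frac\epsilon4x^2-x+\sigma)$ with $x=(q-1+\gamma)/\gamma\ge q$, so $P(\gamma)>0$ as well. Hence $\tau=\min(1,\min_{[0,1]}P)$ is positive.

We choose two smooth functions of $r\ge0$:
\begin{itemize}
\item a concave function $b$, equal to $r$ near $0$ and to $r^\beta$ for $r\ge2$;
\item a non-decreasing function $\gamma$, equal to $0$ on $[0,2]$ and to $1$ for large $r$, with $\dot\gamma:=r\gamma'\le\tau$.
\end{itemize}
Put $a(r)=\exp\int_0^r\gamma(t)\,dt/t$. For $\ell>0$, consider the complete manifold
\[
M_\ell=\mathbb R^{n+1}\times(\mathbb R/\ell\mathbb Z),\qquad g=dr^2+b(r)^2g_{\mathbb S^n}+a(r)^2d\theta^2 .
\]
Its volume density is $A=ab^n$, and $rA'/A=q+\gamma$ for $r\ge2$. For large $r$ we have $a=c_0r$ and $A=c_0r^{q+1}$, with $c_0$ independent of $\ell$.

On $\{r\le2\}$ the Ricci curvature is non-negative, because $a=1$, $b''\le0$ and $0<b'\le1$. On $\{r\ge2\}$ the Ricci tensor is diagonal. Its eigenvalues in the circle, radial and spherical directions are given by
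\begin{align*}
r^2R_\theta&=-\gamma(q-1+\gamma)-\dot\gamma\le0,\\
r^2R_r&=q(1-\beta)+\gamma(1-\gamma)-\dot\gamma\ge0,\\
r^2R_S&=\beta(1-\beta-\gamma)+(n-1)(r^{2-2\beta}-\beta^2)\ge0 .
\end{align*}

\begin{lem}\label{examplesc}
Inequality (\ref{goal}) holds on $M_\ell$ for every $\ell>0$.
\end{lem}

\begin{proof}
The integrand is non-negative on $\{r\le2\}$, by Kato's inequality. On $\{r\ge2\}$ write $\oo=f_1\,a\,d\theta+f_2\,dr+\oo_S$, where $\oo_S$ is the spherical component. We split the gradient terms of (\ref{goal}) according to the direction of differentiation.

The spherical directions contribute a non-negative amount. The radial direction contributes at least $\epsilon((\partial_rf_1)^2+(\partial_rf_2)^2)$, since $a\,d\theta$ and $dr$ are parallel along radial lines. For the circle direction let $e=a^{-1}\partial_\theta$, and let $\partial\oo$ be the componentwise derivative of $\oo$ along $e$. From $\nabla_e(a\,d\theta)=-\frac\gamma r\,dr$ and $\nabla_edr=\frac\gamma r\,a\,d\theta$ we get
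\[
|\nabla_e\oo|^2=|\partial\oo|^2+\frac{\gamma^2}{r^2}(f_1^2+f_2^2)+\frac{4\gamma}rf_2\,\partial f_1-\frac{2\gamma}r\partial(f_1f_2).
\]
The last term has integral zero in $\theta$, and $|\partial|\oo||\le|\partial\oo|$. Up to that term, the circle direction therefore contributes at least
\[
\epsilon(\partial f_1)^2+\frac{4\sigma\gamma}rf_2\,\partial f_1+\frac{\sigma\gamma^2}{r^2}(f_1^2+f_2^2)\ge\frac{\sigma\gamma^2}{r^2}(f_1^2+f_2^2)-\frac{4\sigma^2\gamma^2}{\epsilon r^2}f_2^2 .
\]
The curvature term is at least $R_\theta f_1^2+\sigma R_rf_2^2$. By (\ref{beta}),
\[
r^2(\sigma R_r-R_\theta)\ge\sigma q(1-\beta)+q\gamma^2\ge4\sigma^2\gamma^2/\epsilon .
\]
Altogether, with $V=-R_\theta-\sigma\gamma^2/r^2$, the left side of (\ref{goal}) is at least
\[
\sum_{i=1,2}\int_{\{r\ge2\}}\big(\epsilon(\partial_rf_i)^2-Vf_i^2\big)d\mu .
\]

It remains to prove a Hardy inequality on each radial line. Let $y=(q-1+\gamma)/2$, and let $F$ be smooth on $[2,\infty)$ and zero for large $r$. Expand $\int_2^\infty(F'+yF/r)^2A\,dr\ge0$ and integrate the cross term by parts. This gives
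\[
\int_2^\infty F'^2A\,dr\ge\frac{y(2)A(2)}2F(2)^2+\int_2^\infty\frac{y^2+\dot\gamma/2}{r^2}F^2A\,dr\ge\int_2^\infty\frac{y^2}{r^2}F^2A\,dr .
\]
Since $\epsilon y^2-r^2V=P(\gamma)-\dot\gamma\ge0$, the lemma follows.
\end{proof}

\begin{lem}\label{exampleDG}
The manifold $M_\ell$ satisfies (\ref{D}) and (\ref{G}).
\end{lem}

\begin{proof}
We use a theorem of Grigor'yan and Saloff-Coste \cite[Section 5]{GS}. A complete manifold with base point $o$ satisfies (\ref{D}) and two-sided Gaussian bounds if the following three conditions hold:
\begin{itemize}
\item $\mathrm{Ric}\ge-C(1+\rho(o,\cdot))^{-2}$;
\item $v(o,R)\le Cv(x,R/2)$ whenever $\rho(o,x)=R$;
\item for large $R$, any two points at distance $R$ from $o$ are joined by a path in $B(o,CR)\setminus B(o,R/C)$.
\end{itemize}
Take $o\in\{r=0\}$, so that $|\rho(o,\cdot)-r|\le\ell$. The first condition follows from the formulas for the Ricci tensor. The third holds because the level sets of $r$ are connected.

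For the second, only large $R$ matters, and then $v(o,R)\le CR^{q+2}$. The spheres have diameter $\pi r^\beta=o(r)$. So $B(x,R/2)$ contains the set $\{|r-r(x)|<cR,\ |\theta-\theta(x)|<c\}$ for some $c>0$, and the volume of this set is comparable to $R^{q+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemmas \ref{examplesc} and \ref{exampleDG}, it suffices to show that $d\Delta^{-1/2}$ is unbounded on $L^p(M_\ell)$ for large $\ell$. Let $U$ be the solution, regular at $r=0$, of
\[
U''+\frac{A'}AU'=\Big(\frac{2\pi}{\ell a}\Big)^2U,\qquad U(0)=1 .
\]
Then $u=U(r)\cos(2\pi\theta/\ell)$ is a smooth non-constant harmonic function on $M_\ell$. For large $r$ the equation is of Euler type. Hence $U=O(r^\alpha)$ and $U'=O(r^{\alpha-1})$, where $\alpha>0$ solves $\alpha(\alpha+q)=(2\pi/(c_0\ell))^2$. Since $q+2<p$, we can take $\ell$ so large that
\[
\alpha-1+\frac{q+2}p<0 .
\]

Let $u_R=\varphi(r/R)\,u\in\mathcal C_0^\infty(M_\ell)$. For large $R$ we have $|u_R|\le CR^\alpha$ and $|\Delta u_R|\le CR^{\alpha-2}$, and the support of $u_R$ has volume at most $CR^{q+2}$. On every complete manifold, $\|\Delta^{1/2}f\|_p^2\le C\|f\|_p\|\Delta f\|_p$ for $f\in\mathcal C_0^\infty$ \cite[Proposition 2.2]{CD03}. If the Riesz transform were bounded on $L^p$, we would therefore get
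\[
\|\chi_{\{r\le1\}}du\|_p\le\|du_R\|_p\le C\|u_R\|_p^{1/2}\|\Delta u_R\|_p^{1/2}\le CR^{\alpha-1+(q+2)/p}.
\]
The right side tends to $0$ as $R\to\infty$, while the left side is a positive constant. This contradiction ends the proof.
\end{proof}

\end{document}
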